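\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}

\title{Maximal subgroups of division algebras and simple algebraic groups after extension of scalars}
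\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every field of characteristic zero has a regular extension $F$ that splits no nonzero Brauer class and over which the abstract and algebraic notions of maximal subgroup agree: if $G$ is a simply connected almost simple $F$-group, isotropic or not, then every infinite maximal Zariski closed subgroup of $G(F)$ is a maximal subgroup. Moreover, $G(F)$ is simple modulo its center. Over fields of this kind we describe all subgroups of a central simple algebra that contain the multiplicative group of a maximal subfield. We obtain division algebras of each odd prime degree in which the normalizer of every maximal subfield is a maximal subgroup, and a simple subgroup of $\SL_3(\mathbb C)$ in which the centralizer of every nonidentity element is an abelian maximal subgroup. We also show that abelian maximal subgroups occur in simply connected groups exactly in types $A$, $D$, $E$, and that they do not occur in the multiplicative group of a noncommutative division algebra whose center is finitely generated over $\Q$. The main step is that the fibers of an eighth convolution power contain factorial open subsets with no unexpected units.
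\end{abstract}

\section{Introduction}

How small can a maximal subgroup of the multiplicative group of a noncommutative division ring be? Akbari, Mahdavi-Hezavehi, and Mahmudi \cite{AMM} expected that it is never nilpotent; this statement and its abelian case are Conjectures~B and~C of Akbari et al.\ \cite{AEMSG}. Khanh \cite{Khanh} recently refuted both. He found a division algebra $D$ of degree $6$ over an infinite algebraic extension of $\Q$, and a maximal subfield $K$ with $K^\times$ maximal in $D^\times$. His proof passes from $p$-adic completions to the center by a local--global principle, and it depends on the local behavior of the chosen pair $(D,K)$.

Behind this example lies a general problem. A subgroup such as $K^\times$ may fail to be maximal for an algebraic reason, namely that it lies in a larger proper algebraic subgroup. When there is no such reason, can it be a maximal subgroup? We show that, for all simply connected almost simple groups at once, the algebraic obstruction is the only one that survives a suitable extension of scalars. The extension splits no nonzero Brauer class, so the result applies to division algebras.

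We first fix some terminology. All fields have characteristic zero, except for the residue fields in \S\ref{ss:fg}. An extension $F/k$ is \textit{regular} if $k$ is algebraically closed in $F$. A semisimple $F$-group $G\ne1$ is \textit{almost simple} if its only connected normal $F$-subgroups are $1$ and $G$. The words \textit{dense} and \textit{closed}, applied to subgroups of $G(F)$, refer to the Zariski topology on $G(F)$.

\begin{theorem}\label{thm:main}
Every field $k$ has a regular extension $F$ such that $\Br(k)\to\Br(F)$ is injective, $H^1(k,T)\to H^1(F,T)$ is injective for every $k$-torus $T$, and the following hold for every simply connected almost simple $F$-group $G$.
\begin{enumerate}[label=(\roman*)]
\item If a dense subgroup of $G(F)$ contains $S(F)$ for a connected $F$-subgroup $S\ne1$, then it equals $G(F)$.
\item Every proper normal subgroup of $G(F)$ is central.
\item The maximal subgroups of $G(F)$ that are not dense are exactly the infinite subgroups that are maximal among the proper closed subgroups. Every infinite subgroup that is not dense lies in one of them.
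\end{enumerate}
\end{theorem}

Let $A$ be a central simple algebra of degree $n\ge2$ over $F$. We write $A^{(1)}$ for the kernel of the reduced norm on $A^\times$. A \textit{maximal subfield} of $A$ is a subfield $K\supseteq F$ of degree $n$, and we put $K^{(1)}=\ker N_{K/F}$. For a subfield $E\supseteq F$, let $C_A(E)$ be its centralizer, a central simple algebra over $E$, and let $N_{A^\times}(E)=\{x\in A^\times\mid xEx^{-1}=E\}$.

\begin{theorem}\label{thm:algebras}
Every field $k$ has a regular extension $F$ such that $\Br(k)\to\Br(F)$ is injective and the following hold for every central simple $F$-algebra $A\ne F$ and every maximal subfield $K$ of $A$.
\begin{enumerate}[label=(\roman*)]
\item For each subgroup $H$ with $K^{(1)}\subseteq H\subseteq A^\times$, there is a unique field $E$ with $F\subseteq E\subseteq K$ and
\begin{equation}\label{eq:sandwich}
\ker\bigl(\Nrd\colon C_A(E)^\times\to E^\times\bigr)\subseteq H\subseteq N_{A^\times}(E).
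\end{equation}
\item The group $K^\times$ is maximal in $A^\times$ if and only if $K/F$ is not Galois and has no proper intermediate field.
\end{enumerate}
\end{theorem}

Suppose that $D_0$ is a central division algebra over $k$ whose exponent equals its degree, for instance any division algebra over a number field. Then $D_0\otimes_kF$ has the same exponent, so it is a division algebra. Regular extensions do not change Galois groups. Hence a maximal subfield $K_0$ of $D_0$ gives an abelian maximal subgroup of a division algebra after some regular extension if and only if $K_0/k$ is not Galois and has no proper intermediate field.

In prime degree, all maximal subfields can be made to yield maximal subgroups.

\begin{theorem}\label{thm:prime}
Let $D_0$ be a central division algebra of odd prime degree over $k$. There is a regular extension $F/k$ with $|F|=|k|$ such that $D=D_0\otimes_kF$ is a division algebra and the following hold.
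\begin{enumerate}[label=(\roman*)]
\item For every maximal subfield $K$ of $D$, the group $N_{D^\times}(K)$ is maximal in $D^\times$. These are all the maximal subgroups of $D^\times$ without noncyclic free subgroups.
\item The group $D^{(1)}$ is simple modulo its center, and $K^{(1)}$ is maximal in $D^{(1)}$ for every maximal subfield $K$ of $D$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:monster}
There is a countably infinite torsion-free simple subgroup of $\SL_3(\mathbb C)$ in which the centralizer of every nonidentity element is an abelian maximal subgroup.
\end{corollary}

Two further results determine the types in which abelian maximal subgroups occur, and show that large centers cannot be avoided.

\begin{theorem}\label{thm:types}
Let $\Phi$ be a reduced irreducible root system. There exist a field $F$ and a simply connected $F$-group $G$ of absolute type $\Phi$ such that $G(F)$ has an abelian maximal subgroup if and only if $\Phi$ is of type $A$, $D$, or $E$.
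\end{theorem}

\begin{theorem}\label{thm:fg}
Let $D\ne F$ be a finite-dimensional central division algebra over a finitely generated extension $F$ of $\Q$. Then every maximal subgroup of $D^\times$ contains a noncyclic free subgroup. In particular, Conjectures~B and~C hold for such algebras.
\end{theorem}

We compare these statements with earlier work. For isotropic groups, the basic simplicity theorem is due to Tits \cite{Tits64}, and its proof uses unipotent elements. For anisotropic groups over global fields, the normal subgroups are described by the Margulis--Platonov conjecture; see Rapinchuk--Segev--Seitz \cite{RSS} for inner type $A$ and the preprint \cite{OpenAI} for all types over number fields. Theorem~\ref{thm:algebras}(i) has the same form as the theorem of Kantor \cite{Kantor} on finite linear groups containing a Singer cycle. Such a description fails over general fields, because a valuation on $D$ produces further overgroups of $K^\times$; compare Khanh \cite{KhanhValued}. A nonabelian solvable maximal subgroup of $D^\times$ can exist only when $D$ is cyclic of prime degree (see the account in \cite[\S1]{Khanh}). The earlier examples known to us are quaternion algebras, in \cite{AEMSG} and Hazrat--Wadsworth \cite{HW}. Theorem~\ref{thm:prime}(i), applied to a cyclic algebra $D_0$, supplies examples in all odd prime degrees.

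The fields $F$ below are towers of function fields and are not explicit. They preserve exponents of algebras, but we do not claim that they preserve indices or the anisotropy of an arbitrary group. We also leave open whether $K^{(1)}$ can be maximal in $D^{(1)}$ when the center is a number field.

The paper is arranged as follows. We take from \cite{Khanh} the idea that a factorization of $s\in G(F)$ is a point on a fiber $X_s$ of a convolution power. We cannot use local points: over a completion at which a division algebra stays division, all these fibers may be without points. Instead, we adjoin the generic point of $X_s$ and prove that no Brauer class is lost. In \S\ref{sec:field}, we construct $F$ and give two criteria for a function field to preserve cohomology classes. The main work is in \S\ref{sec:fibers}. One doubling makes the general fiber irreducible, a second removes its maps to abelian varieties, and a third makes every fiber factorial. In \S\ref{sec:generation}, we turn the resulting factorization theorem into statements about subgroups. The theorems above are deduced in \S\ref{sec:proofs}.

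Throughout, $L_{\alg}$ is an algebraic closure of a field $L$, and $\Gamma_L=\Gal(L_{\alg}/L)$. For a geometrically integral $L$-variety $X$, we put $\overline X=X\times_LL_{\alg}$ and $U(X)=\mathcal O(X)^\times/L^\times$. A \textit{permutation module} is a direct sum of modules $\Z[\Gamma_L/\Gamma_{L'}]$ with $L'/L$ finite. A connected linear algebraic $L$-group is unirational over $L$, and its $L$-points are dense \cite[18.2, 18.3]{Borel}. For standard facts on Brauer and Picard groups we refer to Colliot-Th\'el\`ene--Skorobogatov \cite{CTSk}.

\section{The field \texorpdfstring{$F$}{F}}\label{sec:field}

In \S\ref{ss:closed}, we enlarge $k$ as far as possible while keeping a given set of cohomology classes nonzero. Towers of this kind are familiar from the work of Merkurjev \cite{Merkurjev}. In \S\ref{ss:criteria}, we describe two kinds of varieties whose function fields may be used in the tower.

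\subsection{Closed fields}\label{ss:closed}

Let $\CC$ be a set of nonzero classes $\alpha\in H^2(k,S_\alpha)$, where each $S_\alpha$ is a $k$-torus. The case $S_\alpha=\mathbb G_m$ is that of Brauer classes. Call an extension $L/k$ \textit{admissible} if it is regular and $\alpha_L\ne0$ for all $\alpha\in\CC$. Call $F$ \textit{$\CC$-closed} if $F/k$ is admissible and $X(F)\ne\varnothing$ for every geometrically integral $F$-variety $X$ such that $F(X)/k$ is admissible.

\begin{lemma}\label{lem:closed}
There is a $\CC$-closed field $F$ with $|F|=|k|$.
\end{lemma}

\begin{proof}
Subextensions of admissible extensions are admissible. So are unions of chains of admissible extensions, since Galois cohomology commutes with such unions.

Given an admissible $L$, well-order a set $(X_i)$ of representatives of the isomorphism classes of geometrically integral $L$-varieties. Put $L_0=L$. Let $L_{i+1}=L_i(X_i)$ if this field is admissible, and $L_{i+1}=L_i$ otherwise; take unions at limit ordinals. The union $L^+$ of these fields is admissible and has cardinality $|L|$. Let $F$ be the union of the chain $k\subseteq k^+\subseteq k^{++}\subseteq\cdots$.

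Suppose that $X$ is geometrically integral over $F$ and that $F(X)$ is admissible. Then $X$ comes from some $X_i$ over a member $L$ of this chain. The field $L_i(X_i)$ is contained in $F(X)$, so it is admissible. Hence $X_i$ has a point over $L_{i+1}\subseteq F$.
\end{proof}

\subsection{Two criteria}\label{ss:criteria}

Both lemmas below belong to the theory of the elementary obstruction of Colliot-Th\'el\`ene and Sansuc \cite[\S2.2]{CTSa}. We include the short proofs.

\begin{lemma}\label{lem:injective}
Let $X$ be a smooth geometrically integral $L$-variety. Suppose that $\Pic\overline X=0$ and that $U(\overline X)$ is a permutation module. Then $H^2(L,S)\to H^2(L(X),S)$ is injective for every $L$-torus $S$.
\end{lemma}

\begin{proof}
By Shapiro's lemma and Hilbert's Theorem~90, $\Ext^1_{\Gamma_L}(P,L_{\alg}^\times)=0$ for every permutation module $P$. The outer terms of the exact sequence
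\[
0\longrightarrow U(\overline X)\longrightarrow L_{\alg}(X)^\times/L_{\alg}^\times\longrightarrow\Div\overline X\longrightarrow0
\]
are permutation modules, so the same vanishing holds for the middle term. Thus the inclusion $L_{\alg}^\times\subseteq L_{\alg}(X)^\times$ has a $\Gamma_L$-equivariant retraction. Tensoring with the cocharacter lattice of $S$, we see that $H^2(L,S)$ embeds in $H^2(\Gamma_L,S(L_{\alg}(X)))$. The latter group embeds in $H^2(L(X),S)$ by inflation, because $H^1(L_{\alg}(X),S)=0$.
\end{proof}

For a character $\chi\in H^1(L,\Q/\Z)=H^2(L,\Z)$ and $c\in L^\times$, let $(\chi,c)\in\Br(L)$ be their cup product, the class of the corresponding cyclic algebra.

\begin{lemma}\label{lem:norm}
Let $K/L$ be a finite extension, let $c\in L^\times$, and let $X$ be the $L$-variety $N_{K/L}(u)=c$. Then $X$ is geometrically integral, and
\[
\ker\bigl(\Br(L)\to\Br(L(X))\bigr)=\{(\chi,c)\mid\chi_K=0\}.
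\]
\end{lemma}

\begin{proof}
Let $n=[K:L]$. The variety $\overline X$ is given by $u_1\cdots u_n=c$, so it is integral and $\Pic\overline X=0$. Since $H^1(\Gamma_L,\Div\overline X)=0$, the group $H^2(\Gamma_L,\mathcal O(\overline X)^\times)$ embeds in $H^2(\Gamma_L,L_{\alg}(X)^\times)\subseteq\Br(L(X))$. The kernel in question is therefore the image of the boundary map $H^1(\Gamma_L,U(\overline X))\to\Br(L)$ of the sequence
\[
1\longrightarrow L_{\alg}^\times\longrightarrow\mathcal O(\overline X)^\times\longrightarrow U(\overline X)\longrightarrow0.
\]
This sequence is the pushout of $0\to\Z\to\Z[\Gamma_L/\Gamma_K]\to U(\overline X)\to0$ along $1\mapsto c$, the basis of the middle term being sent to $u_1,\ldots,u_n$. By Shapiro's lemma, the image of $H^1(\Gamma_L,U(\overline X))$ in $H^2(L,\Z)$ is the kernel of restriction to $K$. The formula follows.
\end{proof}

\section{Fibers of convolution powers}\label{sec:fibers}

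In this section, $G$ is a simply connected semisimple group over a field $L$. A \textit{parametrization} is a dominant $L$-morphism $f\colon Y\to G$, where $Y$ is an open subset of an affine space. Its convolution square is the parametrization
\[
f*f\colon Y\times Y\longrightarrow G,\qquad(y,y')\longmapsto f(y)f(y').
\]
If $f$ is smooth, then so is $f*f$. We will prove the following result in \S\ref{ss:factor}.

\begin{proposition}\label{prop:fiber}
Let $f\colon Y\to G$ be a parametrization, and let $s\in G(L)$. The scheme
\[
\{(y_1,\ldots,y_8)\in Y^8\mid f(y_1)\cdots f(y_8)=s\}
\]
has a smooth geometrically integral open subscheme $X$ such that $\Pic\overline X=0$ and $U(\overline X)$ is a permutation module.
\end{proposition}

Suppose for the moment that $L$ is algebraically closed. We will use that $G$ has no nontrivial connected finite \'etale cover, and that
\begin{equation}\label{eq:G}
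\mathcal O(G)^\times=L^\times,\qquad\Pic G=0,\qquad\Br G=0.
\end{equation}
The last equality is due to Iversen \cite{Iversen}. It follows from the Kummer sequence and the vanishing of $H^2(G,\mu_n)$, which holds because the corresponding complex Lie group is $2$-connected.

Let $f$ be a smooth parametrization and $s\in G(L)$. The fiber $X_s$ of $f*f$ over $s$ is the fiber product of $f$ and the morphism $f_s\colon y\mapsto sf(y)^{-1}$. Note that $f_s$ is $f$ followed by an automorphism of the variety $G$. Put $E=L(G)$, and let $V$ and $V_s$ be the generic fibers of $f$ and $f_s$. The projection
\begin{equation}\label{eq:pi}
\pi\colon X_s\longrightarrow G,\qquad(y,y')\longmapsto f(y),
\end{equation}
is smooth, with generic fiber $V\times_EV_s$. Every irreducible component of $X_s$ dominates $G$. Hence $X_s$ is nonempty, and it is irreducible if $V\times_EV_s$ is. We keep this notation in \S\S\ref{ss:irr}--\ref{ss:pic}.

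\subsection{Irreducibility}\label{ss:irr}

The first lemma is a case of the result of Breuillard and Glazer used in \cite[\S4.3]{Khanh}. We give a proof for completeness.

\begin{lemma}\label{lem:irr}
If $f$ is a smooth parametrization, then the fibers of $f*f$ over some dense open subset of $G$ are geometrically irreducible.
\end{lemma}

\begin{proof}
The set of points with geometrically irreducible fiber is constructible. So we may assume that $L$ is algebraically closed, and it suffices to show that $X_s$ is irreducible for all $s$ in a dense open subset of $G(L)$.

Let $P$ and $P_s$ be the algebraic closures of $E$ in the function fields of $V$ and $V_s$. As these varieties are normal, they are geometrically irreducible varieties over $P$ and $P_s$, respectively. Let $M$ and $M_s$ be the Galois closures of $P$ and $P_s$ in $E_{\alg}$. Let $B$ be the union of the prime divisors of $G$ that ramify in $M$. Those that ramify in $M_s$ are then the components of $sB^{-1}$. Choose a point $b$ on each component of $B$, and take $s$ such that none of the points $sb^{-1}$ lies in $B$. This is a dense open condition, and it implies that $B$ and $sB^{-1}$ have no common component.

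For such $s$, the extension $(M\cap M_s)/E$ is unramified along every prime divisor of $G$. By purity of the branch locus it defines an \'etale cover of $G$, so $M\cap M_s=E$. Therefore $P\otimes_EP_s$ is a field. Over this field, $V\times_EV_s$ is a product of two geometrically irreducible varieties, so it is irreducible.
\end{proof}

\subsection{Maps to abelian varieties}\label{ss:alb}

Call a parametrization \textit{good} if it is smooth and its nonempty fibers are geometrically irreducible.

\begin{lemma}\label{lem:alb}
If $f$ is good, then $f*f$ is good and surjective, and every rational map from a geometric fiber of $f*f$ to an abelian variety is constant.
\end{lemma}

\begin{proof}
The hypothesis is stable under extension of scalars. Hence it suffices to consider $X_s$ with $L$ algebraically closed and $s\in G(L)$. The varieties $V$ and $V_s$ are geometrically integral, so $X_s$ is nonempty and irreducible. This proves the first assertion.

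Let $\varphi$ be a rational map from $X_s$ to an abelian variety $J$ over $L$. It induces a rational map $V\times_EV_s\dashrightarrow J_E$. We use two theorems of Weil \cite[\S3]{Milne}: a rational map from a smooth variety to an abelian variety is a morphism, and over an algebraically closed field such a morphism on a product of two smooth irreducible varieties is a sum of morphisms on the factors. Choose closed points of $V$ and $V_s$, and let $a_1,\ldots,a_d$ and $b_1,\ldots,b_e$ be the $E_{\alg}$-points above them. Then
\[
\varphi(y,y')=\varphi(y,b_j)+\varphi(a_i,y')-\varphi(a_i,b_j)
\]
for all $i$ and $j$. Summing over $i$ and $j$ gives
\[
de\,\varphi(y,y')=d\sum_j\varphi(y,b_j)+e\sum_i\varphi(a_i,y')-\sum_{i,j}\varphi(a_i,b_j).
\]
The three sums are $\Gamma_E$-invariant, so they are points of $J$ over $E(V)$, $E(V_s)$, and $E$. Each of these fields embeds over $L$ in the purely transcendental extension $L(Y)$. Since $J(L(Y))=J(L)$, all three sums lie in $J(L)$. Thus $de\,\varphi$ is constant. As $X_s$ is irreducible, $\varphi$ is constant.
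\end{proof}

\subsection{Line bundles and units}\label{ss:pic}

We first compare a variety over $G$ with its generic fiber.

\begin{lemma}\label{lem:generic}
Let $L$ be algebraically closed, and let $g\colon Z\to G$ be a smooth surjective morphism with geometrically irreducible fibers. Let $Z_E$ be its generic fiber.
\begin{enumerate}[label=(\roman*)]
\item The restriction maps $\Pic Z\to\Pic Z_E$ and $U(Z)\to U(Z_E)$ are isomorphisms.
\item The map $\Br(E)\to\Br(L(Z))$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $Z$ is smooth and irreducible. For every prime divisor $\Delta$ of $G$, the pullback $g^*\Delta$ is a prime divisor with multiplicity one, and $L(\Delta)$ is algebraically closed in its function field. Every prime divisor of $Z$ that does not dominate $G$ is of this form. By \eqref{eq:G}, every divisor of $Z$ disjoint from $Z_E$ is therefore the divisor of an element of $E^\times$.

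(i) The map on Picard groups is surjective because $Z$ is smooth, and it is injective by the last remark. The same remark shows that a unit on $Z_E$ becomes a unit on $Z$ after multiplication by an element of $E^\times$. Finally, an element of $E^\times$ that is a unit on $Z$ has trivial divisor on $G$, so it lies in $L^\times$.

(ii) Suppose that $\beta\in\Br(E)$ vanishes over $L(Z)$. For each $\Delta$, the residue $\partial_\Delta\beta\in H^1(L(\Delta),\Q/\Z)$ restricts to the residue of $\beta_{L(Z)}$ along $g^*\Delta$, which is zero. This restriction map is injective, so $\partial_\Delta\beta=0$. By purity for the Brauer group \cite[\S3.7]{CTSk}, a class with no residues along prime divisors belongs to $\Br G$. Hence $\beta=0$ by \eqref{eq:G}.
\end{proof}

\begin{lemma}\label{lem:pic}
Let $L$ be algebraically closed, and let $f\colon Y\to G$ be good and surjective. Suppose that every rational map from the geometric generic fiber $\overline V$ of $f$ to an abelian variety is constant. Then, for every $s\in G(L)$, we have $\Pic X_s=0$, and the two projections induce an isomorphism $U(Y)\oplus U(Y)\simeq U(X_s)$.
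\end{lemma}

\begin{proof}
Lemma~\ref{lem:generic} applies to $f$, to $f_s$, and to the morphism $\pi$ of \eqref{eq:pi}. By Rosenlicht's lemma, $U(\overline V\times\overline{V_s})=U(\overline V)\oplus U(\overline{V_s})$. Taking $\Gamma_E$-invariants and using Hilbert's Theorem~90, we get $U(V\times_EV_s)=U(V)\oplus U(V_s)$. The assertion on units now follows from Lemma~\ref{lem:generic}(i).

Since $Y$ is open in an affine space, $\Pic Y=0$, and so $\Pic V=\Pic V_s=0$. It remains to prove that
\begin{equation}\label{eq:onto}
\Pic V\oplus\Pic V_s\longrightarrow\Pic(V\times_EV_s)
\end{equation}
is surjective. Choose smooth projective compactifications $W$ and $W'$ of $V$ and $V_s$ over $E$. The Albanese variety of $\overline W$ is trivial by hypothesis, so $H^1(\overline W,\mathcal O)=0$. It follows that
\[
\Pic(\overline W\times\overline{W'})=\Pic\overline W\oplus\Pic\overline{W'}
\]
(see \cite[Ex.~III.12.6]{Hartshorne}). For every smooth projective geometrically integral $E$-variety $Z$, there is an exact sequence, functorial in $Z$,
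\begin{equation}\label{eq:HS}
0\longrightarrow\Pic Z\longrightarrow(\Pic\overline Z)^{\Gamma_E}\xrightarrow{\ \delta\ }\Br(E)\longrightarrow\Br Z.
\end{equation}
A line bundle on $V\times_EV_s$ extends to a line bundle $\mathcal L$ on $W\times_EW'$. Its geometric class is a pair $(\lambda,\lambda')$ of invariant classes, and $\delta\lambda+\delta\lambda'=0$ by functoriality. The class $\delta\lambda$ vanishes over $E(W)=L(Y)$, so it is zero by Lemma~\ref{lem:generic}(ii). Hence $\delta\lambda'=0$ as well. By \eqref{eq:HS}, the classes $\lambda$ and $\lambda'$ come from line bundles on $W$ and $W'$, and $\mathcal L$ is the tensor product of their pullbacks. Thus \eqref{eq:onto} is surjective.
\end{proof}

\subsection{Proof of \texorpdfstring{Proposition~\ref{prop:fiber}}{Proposition 3.1} and the factorization theorem}\label{ss:factor}

By generic smoothness, we may shrink $Y$ so that $f$ is smooth. Let $f_1$ be the restriction of $f*f$ to the inverse image of the open set in Lemma~\ref{lem:irr}. It is good. By Lemma~\ref{lem:alb}, the parametrization $f_2=f_1*f_1$ satisfies the hypotheses of Lemma~\ref{lem:pic} over $L_{\alg}$. Its domain $Y_2$ is open in $Y^4$.

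Let $X$ be the fiber of $f_2*f_2$ over $s$. It is smooth and geometrically integral by Lemma~\ref{lem:alb}. By Lemma~\ref{lem:pic}, we have $\Pic\overline X=0$ and $U(\overline X)\simeq U(\overline{Y_2})^2$. This isomorphism is $\Gamma_L$-equivariant, since the projections are defined over $L$. Finally, taking divisors identifies $U(\overline{Y_2})$ with the permutation module on the prime divisors of the ambient affine space that are disjoint from $\overline{Y_2}$. \qed

\begin{theorem}\label{thm:factor}
Let $F$ be a $\CC$-closed field, let $G$ be a simply connected semisimple $F$-group, and let $f\colon Y\to G$ be a parametrization. Then every element of $G(F)$ is a product of eight elements of $f(Y(F))$.
\end{theorem}

\begin{proof}
Let $s\in G(F)$, and let $X$ be given by Proposition~\ref{prop:fiber}. The extension $F(X)/F$ is regular, and the classes in $\CC$ remain nonzero over $F(X)$ by Lemma~\ref{lem:injective}. So $F(X)/k$ is admissible, and $X(F)\ne\varnothing$.
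\end{proof}

\section{Generation}\label{sec:generation}

Throughout this section, $F$ is a $\CC$-closed field for some set $\CC$. We apply Theorem~\ref{thm:factor} to dense subgroups in \S\ref{ss:dense}, and to central simple algebras in \S\ref{ss:sandwich}.

\subsection{Dense subgroups}\label{ss:dense}

\begin{lemma}\label{lem:dense}
Let $G$ be a simply connected almost simple $F$-group, and let $H$ be a dense subgroup of $G(F)$. Suppose that $c(Y(F))\subseteq H$ for some nonconstant $F$-morphism $c\colon Y\to G$, where $Y$ is open in an affine space. Then $H=G(F)$.
\end{lemma}

\begin{proof}
After multiplying $c$ by an element of $H$, we may assume that $1\in c(Y(F))$. Consider the morphisms $hch^{-1}$ with $h\in H$. By \cite[Proposition~2.2]{Borel}, their images generate a closed connected $F$-subgroup, which is a finite product of these images and their inverses. This subgroup is nontrivial and is normalized by the dense subgroup $H$, so it equals $G$. We thus obtain a parametrization
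\[
Y^r\longrightarrow G,\qquad(y_1,\ldots,y_r)\longmapsto{\textstyle\prod_{j=1}^r}\,h_jc(y_j)^{\pm1}h_j^{-1},
\]
which maps $F$-points into $H$. Theorem~\ref{thm:factor} gives $H=G(F)$.
\end{proof}

\begin{proposition}\label{prop:groups}
Assertions \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold over $F$.
\end{proposition}

\begin{proof}
(i) Since $S$ is unirational, there is a dominant morphism to $S$ from an open subset of an affine space. Apply Lemma~\ref{lem:dense} to it.

(ii) Let $H$ be a normal subgroup containing a noncentral element $a$. Its Zariski closure is a noncentral normal $F$-subgroup of $G$, so $H$ is dense. If $f$ is any parametrization of $G$, then $y\mapsto f(y)af(y)^{-1}$ is nonconstant and maps $F$-points into $H$. Hence $H=G(F)$ by Lemma~\ref{lem:dense}.

(iii) A maximal subgroup that is not dense equals its closure. It cannot be finite. Otherwise, $G(F)$ would be a finitely generated linear group, hence residually finite, whereas (ii) shows that this infinite group has no proper normal subgroup of finite index.

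Conversely, let $M$ be infinite and maximal among the proper closed subgroups. Then $M$ contains $S(F)$, where $S\ne1$ is the identity component of its Zariski closure in $G$. Every subgroup strictly containing $M$ is dense, so it equals $G(F)$ by (i).

Finally, let $H$ be infinite and not dense. Among the proper closed subgroups of $G(F)$ containing $H$, choose one whose Zariski closure in $G$ has the largest dimension, and let $S$ be the identity component of that closure. As $S$ is not normal in $G$, its normalizer $M$ in $G(F)$ is a proper closed subgroup. It contains $H$ and $S(F)$. If $M'\supseteq M$ is a proper closed subgroup, then its Zariski closure has identity component $S$ by the choice of $S$, and so $M'=M$.
\end{proof}

\subsection{Subgroups containing \texorpdfstring{$K^{(1)}$}{K(1)}}\label{ss:sandwich}

\begin{proposition}\label{prop:sandwich}
Assertion \textup{(i)} of Theorem~\ref{thm:algebras} holds over $F$.
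\end{proposition}

\begin{proof}
Identify $A\otimes_FF_{\alg}$ with $M_n(F_{\alg})$ so that $K\otimes_FF_{\alg}$ is the diagonal subalgebra, and let $e_{ij}$ be the matrix units. Let $\mathbf H$ be the Zariski closure of $H$ in $\GL_1(A)$, and let $\mathfrak h\subseteq M_n(F_{\alg})$ be its Lie algebra over $F_{\alg}$. The group $\mathbf H$ contains the norm-one torus $T$ of $K/F$, which becomes the diagonal torus of $\SL_n$. Hence $\mathfrak h$ is spanned by diagonal matrices and some of the $e_{ij}$.

Write $i\preceq j$ if $i=j$ or $e_{ij}\in\mathfrak h$. This relation is transitive, because $\mathfrak h$ is a Lie algebra. It is invariant under $\Gamma_F$, which permutes the indices transitively. So the sets $I_i=\{j\mid i\preceq j\}$ all have the same size. If $i\preceq j$, then $I_j\subseteq I_i$, whence $I_j=I_i$ and $j\preceq i$. Thus $\preceq$ is an equivalence relation.

The diagonal matrices that are constant on its classes form a $\Gamma_F$-stable subalgebra. This subalgebra is $E\otimes_FF_{\alg}$ for a field $E$ with $F\subseteq E\subseteq K$. Put $C=C_A(E)$ and $G=R_{E/F}(\SL_1(C))$. Over $F_{\alg}$, the algebra $C$ becomes the algebra of block diagonal matrices, and $G$ becomes the product of the special linear groups of the blocks. Comparing Lie algebras, we find
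\begin{equation}\label{eq:blocks}
G\subseteq\mathbf H^\circ\subseteq R_{E/F}(\GL_1(C)).
\end{equation}
Since $T\subseteq\mathbf H^\circ$, the linear span of $\mathbf H^\circ(F_{\alg})$ is $C\otimes_FF_{\alg}$. Therefore $H$ normalizes $C$ and its center $E$. This is the second inclusion in \eqref{eq:sandwich}.

The first inclusion says that $G(F)\subseteq H$. If $E=K$, then $G=1$. Otherwise, $G$ is simply connected and almost simple, and it is the derived group of $\mathbf H^\circ$ by \eqref{eq:blocks}. The commutator subgroup of $H\cap\mathbf H^\circ(F)$ is dense in $G$, so $H\cap G(F)$ is dense in $G$. It contains the $F$-points of the nontrivial torus $T\cap G$. By Proposition~\ref{prop:groups}, it equals $G(F)$.

For uniqueness, note that $C_A(E)^\times$ has finite index in $N_{A^\times}(E)$. Hence any field $E$ satisfying \eqref{eq:sandwich} also satisfies \eqref{eq:blocks}, and its blocks are the classes of $\preceq$.
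\end{proof}

\section{Proofs of the main theorems and complements}\label{sec:proofs}

Theorems~\ref{thm:main}, \ref{thm:algebras}, and~\ref{thm:prime} come from three choices of the set $\CC$ in Lemma~\ref{lem:closed}. We prove them in \S\S\ref{ss:proof-main}--\ref{ss:prime}. The Killing--Cartan types are treated in \S\ref{ss:types}, and finitely generated centers in \S\ref{ss:fg}.

\subsection{Proofs of \texorpdfstring{Theorems~\ref{thm:main} and~\ref{thm:algebras}}{Theorems 1.1 and 1.2}}\label{ss:proof-main}

For Theorem~\ref{thm:main}, let $\CC$ consist of all nonzero classes in $H^2(k,S)$, where $S$ runs over the $k$-tori up to isomorphism, and let $F$ be $\CC$-closed. Then $\Br(k)\to\Br(F)$ is injective. Every $k$-torus $T$ fits into an exact sequence of tori $1\to S\to P\to T\to1$ with $P$ quasi-trivial. The boundary map embeds $H^1(k,T)$ in $H^2(k,S)$ and commutes with extension of scalars. Hence $H^1(k,T)\to H^1(F,T)$ is injective. The other assertions are Proposition~\ref{prop:groups}.

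For Theorem~\ref{thm:algebras}, let $\CC=\Br(k)\setminus\{0\}$, and let $F$ be $\CC$-closed. Part (i) is Proposition~\ref{prop:sandwich}. The conditions in (ii) are necessary over any field. Indeed, if $F\subsetneq E\subsetneq K$, then $K^\times\subsetneq C_A(E)^\times\subsetneq A^\times$. If $K/F$ is Galois, then $K^\times$ has index $n$ in $N_{A^\times}(K)$ by the Skolem--Noether Theorem, while it has infinite index in $A^\times$.

Conversely, suppose that $K/F$ is not Galois and has no proper intermediate field. Then $\Aut(K/F)=1$, so $N_{A^\times}(K)=K^\times$. Moreover, no nonzero character of $\Gamma_F$ vanishes on $\Gamma_K$. By Lemma~\ref{lem:norm}, the function field of the variety $N_{K/F}(u)=c$ is admissible for every $c\in F^\times$. Hence $N_{K/F}$ is surjective, and $A^\times=K^\times A^{(1)}$. If $H$ is a subgroup strictly containing $K^\times$, then the field $E$ in \eqref{eq:sandwich} must be $F$. So $H$ contains $A^{(1)}$, and $H=A^\times$. \qed

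\subsection{Prime degree}\label{ss:prime}

We need a well-known consequence of the Tits alternative.

\begin{lemma}\label{lem:tits}
Let $D$ be a finite-dimensional central division algebra. A subgroup $M$ of $D^\times$ without noncyclic free subgroups has an abelian normal subgroup of finite index.
\end{lemma}

\begin{proof}
By Tits \cite{Tits72}, $M$ is solvable-by-finite. Let $M^\circ$ be its intersection with the identity component of its Zariski closure. By the Lie--Kolchin Theorem, the commutators of elements of $M^\circ$ are unipotent. The only unipotent element of $D$ is $1$, so $M^\circ$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $p=\deg D_0$, let $\CC=\{[D_0]\}$, and let $F$ be $\CC$-closed with $|F|=|k|$. The algebra $D$ is nonsplit of prime degree, so it is a division algebra. Let $K$ be a maximal subfield, and put $M=N_{D^\times}(K)$, a proper metabelian subgroup of $D^\times$. By Proposition~\ref{prop:sandwich},
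\begin{equation}\label{eq:dichotomy}
\text{every subgroup containing $K^{(1)}$ lies in $M$ or contains $D^{(1)}$.}
\end{equation}

(i) To prove that $M$ is maximal, it suffices by \eqref{eq:dichotomy} to show that $\Nrd(M)=F^\times$. Let $c\in F^\times$, and let $X$ be the variety $N_{K/F}(u)=c$. If $K/F$ is not cyclic, then $F(X)$ is admissible by Lemma~\ref{lem:norm}, so $c\in N_{K/F}(K^\times)$.

Suppose that $K/F$ is cyclic. Choose $z\in M\setminus K^\times$. Then $a=z^p$ lies in $F^\times$, and $[D]=(\chi,a)$ for a character $\chi$ of order $p$ with kernel $\Gamma_K$. Since $p$ is odd, $\Nrd(z)=a$. By Lemma~\ref{lem:norm}, the kernel of $\Br(F)\to\Br(F(X))$ is generated by $(\chi,c)$. If it does not contain $[D]$, then $F(X)$ is admissible, and $c$ is a norm from $K$. If it contains $[D]$, then $(\chi,c)=(\chi,a^i)$ for some $i$, because the kernel has order $p$. In that case $c\in a^iN_{K/F}(K^\times)$. Thus $c\in\Nrd(M)$ in both cases.

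Now let $M'$ be a maximal subgroup without noncyclic free subgroups, and let $B$ be an abelian normal subgroup of finite index in $M'$, as in Lemma~\ref{lem:tits}. If $B\subseteq F^\times$, then the linear group $D^\times/F^\times$ is finitely generated, hence residually finite. This is impossible, since the image of $D^{(1)}$ in it is infinite and simple by Proposition~\ref{prop:groups}. So $F(B)$ is a maximal subfield, and $M'$ is its normalizer.

(ii) Simplicity modulo the center follows from Proposition~\ref{prop:groups}, applied to $\SL_1(D)$. If some $z\in M\setminus K^\times$ had reduced norm $1$, then $K/F$ would be cyclic, and the notation above would give $[D]=(\chi,1)=0$. Hence $M\cap D^{(1)}=K^{(1)}$. This is a proper subgroup of the nonabelian group $D^{(1)}$, and it is maximal by \eqref{eq:dichotomy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monster}]
Apply Theorem~\ref{thm:prime} to a division algebra of degree $3$ over $k=\Q$. The field $F$ is countable, so it embeds in $\mathbb C$, and $D^{(1)}$ embeds in $\SL_3(\mathbb C)$. Let $x\in D^{(1)}$ have finite order. Since $F/\Q$ is regular, $[F(x):F]=[\Q(x):\Q]$, which is $1$ or even. It also divides $3$, so $x=\pm1$. As $\Nrd(-1)=-1$, we get $x=1$. Thus $D^{(1)}$ is torsion-free. Its center is finite, hence trivial, so $D^{(1)}$ is simple. If $x\ne1$, then $K=F(x)$ is a maximal subfield, and the centralizer of $x$ is the maximal subgroup $K^{(1)}$.
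\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:types}}{Theorem 1.5}}\label{ss:types}

Suppose first that $M$ is an abelian maximal subgroup of $G(F)$. It is not central, since the center is properly contained in the group of $F$-points of a maximal torus. Let $m\in M$ be noncentral, with Jordan decomposition $m=m_sm_u$. If $m_u\ne1$, then the centralizer of $m_u$ lies in the proper parabolic $F$-subgroup attached to $m_u$ by the Jacobson--Morozov Theorem. The $F$-points of this subgroup form a nonabelian proper subgroup containing $M$, which is impossible. So $m$ is semisimple. Its centralizer $T$ is connected and reductive of maximal rank, because $G$ is simply connected. By maximality, $T(F)=M$. Hence $T$ is commutative, so it is a maximal torus. If $\Phi$ had two root lengths, then $T$ and the long root groups would generate a proper connected noncommutative $F$-subgroup, again contradicting maximality. Thus $\Phi$ is of type $A$, $D$, or $E$.

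Conversely, let $\Phi$ be of one of these types, with Weyl group $W$. Say that a maximal torus $T$ of $G$ is \textit{inverted} over a field $L$ if some $g\in G(L)$ acts on $T$ by $t\mapsto t^{-1}$. When $-1\in W$, the elements of $G$ acting in this way form a $T$-torsor. We proceed in three steps.

\emph{Step 1: over some field $k_0$, some simply connected group $G$ of type $\Phi$ has a maximal torus $T_0$ that is not inverted.} This is clear if $-1\notin W$. The remaining types are $A_1$, $D_{2r}$, $E_7$, and $E_8$. For the first three, take $k_0=\R$, and let $G$ be the group of Hermitian type $\SL_2$, $\Spin(2,4r-2)$, or $E_{7(-25)}$. Let $T_0$ be a compact maximal torus. Then $T_0(\R)$ lies in a unique maximal compact subgroup, which therefore contains its normalizer. That compact group has a central circle, contained in $T_0(\R)$. So $T_0$ is not inverted.

For $E_8$, start with a group $G_1$ over a field $k_1$ and a maximal torus $T_1$ such that $\Gamma_{k_1}$ acts on the cocharacter lattice $\Lambda$ through the whole of $W$; the generic torus recalled in Step~2 has this property. Let $w$ be the tenth power of a Coxeter element. It has order $3$ and fixes no nonzero vector. Let $k_2/k_1$ be the finite extension corresponding to $\langle w\rangle$. Then $H^1(k_2,\Lambda)=\Lambda/(1-w)\Lambda$ has an element of order $3$. Put $k_0=k_1(t)$. The monic linear factors of the minimal polynomial of a primitive element of $k_2/k_1$ generate a direct summand $\Z[\Gamma_{k_1}/\Gamma_{k_2}]$ of $(k_1)_{\alg}(t)^\times$. By Shapiro's lemma, $H^1(k_2,\Lambda)$ is therefore a direct summand of
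\[
H^1\bigl(\Gamma_{k_1},\Lambda\otimes(k_1)_{\alg}(t)^\times\bigr)=H^1(k_0,T_1).
\]
Let $\gamma\in H^1(k_0,T_1)$ have order $3$, and let $\delta$ be the class of the torsor of elements inverting $T_1$. Twist $G_1$ by conjugation by a cocycle $(z_\sigma)$ representing $\gamma$. The torus $T_1$ is unchanged. Since $z_\sigma gz_\sigma^{-1}=z_\sigma^2g$ for every $g$ inverting $T_1$, the class $\delta$ is replaced by $\delta+2\gamma$. At least one of $\delta$ and $\delta+2\gamma$ is nonzero, which completes Step~1.

\emph{Step 2: over some field $k$, the group $G$ has a maximal torus $T$ that is not inverted and on whose roots $\Gamma_k$ acts through a group containing $W$.} Let $k$ be the function field of the $k_0$-variety $\mathcal T$ of maximal tori of $G$, and let $T$ be the generic torus. Its Galois action contains $W$, by Voskresenski\u\i\ \cite[\S4]{Vos}. If $T$ were inverted over $k$, then by specialization every $k_0$-torus in a dense open subset of $\mathcal T$ would be inverted over $k_0$. But the $G(k_0)$-conjugates of $T_0$ are dense in $\mathcal T$, and none of them is inverted.

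\emph{Step 3: $T(F)$ is maximal in $G(F)$, where $F/k$ is given by Theorem~\ref{thm:main}.} The Galois action on the roots is unchanged, since $F/k$ is regular. The torus is not inverted over $F$, since $H^1(k,T)\to H^1(F,T)$ is injective. An element of $G(F)$ normalizing $T$ gives an element of $W$ commuting with the Galois action, hence an element of $Z(W)\subseteq\{\pm1\}$. So the normalizer of $T$ in $G(F)$ is $T(F)$. Now $W$ is transitive on $\Phi$. Hence the Lie algebra of an $F$-subgroup containing $T$ contains either all the root spaces or none, and such a subgroup either equals $G$ or normalizes $T$. Thus $T(F)$ is maximal among the proper closed subgroups, and Theorem~\ref{thm:main}(iii) applies. \qed

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:fg}}{Theorem 1.6}}\label{ss:fg}

The argument follows the method of Fein, Kantor, and Schacher \cite{FKS} for relative Brauer groups. It uses their theorem that a finite transitive permutation group of degree greater than $1$ contains an element of prime power order without fixed points. This is the only place where we depend on the classification of finite simple groups.

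Suppose that $M$ is a maximal subgroup of $D^\times$ without noncyclic free subgroups. By Lemma~\ref{lem:tits}, a subgroup of finite index in $M$ lies in a maximal subfield $K$. The group $D^{(1)}$ is dense in $\SL_1(D)$, so it is not contained in $M$. Hence $MD^{(1)}=D^\times$, and there are $c_1,\ldots,c_r\in F^\times$ with
\begin{equation}\label{eq:cosets}
\Nrd(D^\times)=\Nrd(M)\subseteq{\textstyle\bigcup_{i=1}^r}\,c_iN_{K/F}(K^\times).
\end{equation}
Let $\widetilde K$ be the normal closure of $K/F$. By the theorem just quoted, there are a prime $\ell$ and an element $\sigma\in\Gal(\widetilde K/F)$ all of whose cycles on the embeddings of $K$ have length divisible by $\ell$.

Choose a regular finitely generated $\Z$-algebra $R$ with fraction field $F$ such that all $c_i$ lie in $R^\times$, the integral closure of $R$ in $\widetilde K$ is \'etale over $R$, and $D=\mathcal A\otimes_RF$ for an Azumaya $R$-algebra $\mathcal A$. By the Chebotarev theorem for schemes of finite type over $\Z$ \cite{Serre}, some maximal ideal $\mathfrak m$ of $R$ has the class of $\sigma$ as its Frobenius class. Let $v$ be the discrete valuation of $F$ given by the $\mathfrak m$-adic order on the regular local ring $R_{\mathfrak m}$. Its residue field is purely transcendental over $R/\mathfrak m$. Hence the residue degrees of the extensions of $v$ to $K$ are the cycle lengths of $\sigma$. It follows from \eqref{eq:cosets} that $v(\Nrd(D^\times))\subseteq\ell\Z$.

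On the other hand, $\mathcal A/\mathfrak m^2\mathcal A$ is an Azumaya algebra over a finite local ring, so it is a matrix algebra. Take $\varpi\in\mathfrak m\setminus\mathfrak m^2$, and lift $\operatorname{diag}(\varpi,1,\ldots,1)$ to $y\in\mathcal A$. Then $\Nrd(y)\equiv\varpi\pmod{\mathfrak m^2}$, so $v(\Nrd(y))=1$. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AEMSG}
S.~Akbari, R.~Ebrahimian, H.~Momenaee Kermani, and A.~Salehi Golsefidy, Maximal subgroups of $\GL_n(D)$, \textit{J. Algebra} \textbf{259} (2003), 201--225.

\bibitem{AMM}
S.~Akbari, M.~Mahdavi-Hezavehi, and M.~G. Mahmudi, Maximal subgroups of $\GL_1(D)$, \textit{J. Algebra} \textbf{217} (1999), 422--433.

\bibitem{Borel}
A.~Borel, \textit{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{CTSa}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, La descente sur les vari\'et\'es rationnelles, II, \textit{Duke Math. J.} \textbf{54} (1987), 375--492.

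\bibitem{CTSk}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov, \textit{The Brauer--Grothendieck Group}, Springer, 2021.

\bibitem{FKS}
B.~Fein, W.~M. Kantor, and M.~Schacher, Relative Brauer groups II, \textit{J. Reine Angew. Math.} \textbf{328} (1981), 39--57.

\bibitem{Hartshorne}
R.~Hartshorne, \textit{Algebraic Geometry}, Springer, 1977.

\bibitem{HW}
R.~Hazrat and A.~R. Wadsworth, On maximal subgroups of the multiplicative group of a division algebra, \textit{J. Algebra} \textbf{322} (2009), 2528--2543.

\bibitem{Iversen}
B.~Iversen, Brauer group of a linear algebraic group, \textit{J. Algebra} \textbf{42} (1976), 295--301.

\bibitem{Kantor}
W.~M. Kantor, Linear groups containing a Singer cycle, \textit{J. Algebra} \textbf{62} (1980), 232--234.

\bibitem{KhanhValued}
H.~V. Khanh, Abelian maximal subgroups of valued division algebras, arXiv:2603.28341.

\bibitem{Khanh}
H.~V. Khanh, An example of a non-commutative division ring with abelian maximal subgroups, arXiv:2611.29601.

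\bibitem{Merkurjev}
A.~S. Merkurjev, Simple algebras and quadratic forms, \textit{Math. USSR-Izv.} \textbf{38} (1992), 215--221.

\bibitem{Milne}
J.~S. Milne, Abelian varieties, in \textit{Arithmetic Geometry} (G.~Cornell and J.~H. Silverman, eds.), Springer, 1986, 103--150.

\bibitem{OpenAI}
OpenAI, The Margulis--Platonov conjecture over number fields, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{RSS}
A.~S. Rapinchuk, Y.~Segev, and G.~M. Seitz, Finite quotients of the multiplicative group of a finite dimensional division algebra are solvable, \textit{J. Amer. Math. Soc.} \textbf{15} (2002), 929--978.

\bibitem{Serre}
J.-P. Serre, Zeta and $L$ functions, in \textit{Arithmetical Algebraic Geometry}, Harper \& Row, 1965, 82--92.

\bibitem{Tits64}
J.~Tits, Algebraic and abstract simple groups, \textit{Ann. of Math.} \textbf{80} (1964), 313--329.

\bibitem{Tits72}
J.~Tits, Free subgroups in linear groups, \textit{J. Algebra} \textbf{20} (1972), 250--270.

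\bibitem{Vos}
V.~E. Voskresenski\u\i, \textit{Algebraic Groups and Their Birational Invariants}, Amer. Math. Soc., 1998.

\end{thebibliography}

\end{document}
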